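\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uu}[1]{\mathbf u_{#1}}
\newcommand{\tb}[1]{\mathbf t_{#1}}

\title[Schubert vs.\ Schur and dual $k$-Schur]{A short proof that Schubert vs.\ Schur embeds in dual $k$-Schur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chains in the $r$-Bruhat order govern the product of a Schubert polynomial with a Schur polynomial. Benedetti and Bergeron showed that the chains of any interval reappear, with shifted labels, in the affine $0$-Bruhat graph, which plays the same role for dual $k$-Schur functions. We give a simpler proof. One linear formula sends every permutation of $k+1$ letters to an affine grassmannian permutation, and it embeds the whole $r$-Bruhat order at once. The argument also applies to the affine permutations chosen by Benedetti and Bergeron.
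\end{abstract}

\maketitle

\section{Introduction}

Many structure constants in algebraic combinatorics are controlled by paths in a labeled graph. The model case is the product of Schur functions, where the graph is Young's lattice. We are concerned with two other cases. For the product of a Schubert polynomial with a Schur polynomial in $r$ variables, known as the Schubert vs.\ Schur problem, the graph is given by the $r$-Bruhat order~\cite{BS1,BS2}. For the product of a dual $k$-Schur function with a Schur function, it is the affine $0$-Bruhat graph on the affine grassmannian permutations~\cite{LLMS}.

Benedetti and Bergeron~\cite[Theorem~5.4]{BB} proved that the first problem embeds in the second. Given an interval $[x,y]_r$, they find integers $k,s$ and an affine grassmannian permutation $u$ such that each maximal chain of $[x,y]_r$, with its transpositions shifted by $s$, is a path starting at $u$. They first replace the interval by a standard one, using an isomorphism theorem from~\cite{BS1}. They then cut $x$ at its descents, assemble $u$ one segment at a time, and follow each chain with the criterion for covers in the affine Bruhat order. The path stays among the grassmannian permutations by~\cite[Proposition~2.6]{LLMS}.

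It turns out that the construction need not depend on the interval. To \emph{every} permutation $z$ of $1,\dots,k+1$ we attach the affine permutation $\varphi(z)$ given by
\[
\varphi(z)(a-s)=k\,z^{-1}(a)+1-r(k+1)\qquad(1\le a\le k+1),
\]
where $s=r(k+1)-\binom{k+1}{2}$. The proof consists of two observations.

\smallskip
\noindent{\bf (I)} The right-hand side increases with $z^{-1}(a)$ and is positive exactly when $z^{-1}(a)>r$. Therefore $\varphi$ sends covers to edges.

\smallskip
\noindent{\bf (II)} The slope $k$ is one less than the period $k+1$. Therefore $\varphi(z)$ is grassmannian for every $z$.

\smallskip
No standard intervals, segments or cover criterion are needed, and we do not have to propagate the grassmannian property along a path. Our only input about affine permutations is the effect of an adjacent transposition on length. We also get a stronger statement, since $\varphi$ treats all intervals simultaneously and intertwines the operators on the two sides, including their zeros.

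A word on the origin of these ideas. The idea of placing the pattern of $x^{-1}$ in a window whose $r$ smallest entries are nonpositive is taken from~\cite{BB}, and our formula is what their construction becomes if one cuts at every position. The length computation in (I) is an instance of the parabolic factorization in Coxeter groups~\cite[Section~2.4]{BjB}. Observation (II) is an explicit type $A$ version of the fact that a regular antidominant translation remains grassmannian after left multiplication by the finite Weyl group; see Lam and Shimozono~\cite[Lemma~3.3]{LS}. Finally, it is remarked in~\cite[Chapter~2]{LLMS} that marked strong covers restrict to the $r$-Bruhat order on the finite symmetric group, although that copy does not in general consist of grassmannian permutations. We use none of these results in the proofs.

Sections~\ref{sc:finite} and~\ref{sc:affine} define the two graphs. Section~\ref{sc:embed} proves the embedding, first with the formula above and then with the particular $u$ and $s$ of~\cite{BB}.

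\section{The $r$-Bruhat Order}\label{sc:finite}

Let $\Sym_\infty=\bigcup_N\Sym_N$, and let $\ell(z)$ be the number of inversions of $z\in\Sym_\infty$. Recall that for $a<b$,
\begin{equation}\label{eq:finlength}
\ell\big((a,b)z\big)>\ell(z)\iff z^{-1}(a)<z^{-1}(b),
\end{equation}
and that the two lengths differ by exactly one when $b=a+1$.

Fix $r\ge1$. For $a<b$, define a linear operator on $\ZZ\Sym_\infty$ by
\begin{equation}\label{eq:u}
\uu{ab}\,z=
\begin{cases}
(a,b)z&\text{if } z^{-1}(a)\le r<z^{-1}(b)\text{ and }\ell\big((a,b)z\big)=\ell(z)+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The \emph{$r$-Bruhat order} has a cover $z\lessdot_r\uu{ab}z$, labeled $b$, whenever $\uu{ab}z\ne0$. A maximal chain of an interval $[x,y]_r$ is thus a word $\uu{a_nb_n}\cdots\uu{a_1b_1}$ that sends $x$ to $y$. If $y\in\Sym_N$, then the whole interval lies in $\Sym_N$, by the subword property of the Bruhat order.

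\section{Affine Grassmannians and the Affine Bruhat Graph}\label{sc:affine}

\subsection{Affine permutations.}
Fix $k\ge1$ and write $N=k+1$. The affine symmetric group $W$ consists of the bijections $u$ of $\ZZ$ such that
\[
u(p+N)=u(p)+N\quad\text{for all }p,\qquad\text{and}\qquad\sum_{p=1}^{N}\big(u(p)-p\big)=0.
\]
Since $u(p)-p$ is periodic, the sum may be taken over any $N$ consecutive integers. For $0<b-a\le k$, let $t_{a,b}\in W$ exchange $a+mN$ with $b+mN$ for every $m\in\ZZ$. The elements $t_{p,p+1}$ generate $W$, and the corresponding length satisfies~\cite[Section~8.3]{BjB}
\begin{equation}\label{eq:afflength}
\ell(u\,t_{p,p+1})=
\begin{cases}
\ell(u)+1&\text{if }u(p)<u(p+1),\\
\ell(u)-1&\text{if }u(p)>u(p+1).
\end{cases}
\end{equation}

\begin{definition}
An element $u\in W$ is \emph{$0$-grassmannian} if $u^{-1}(1)<\cdots<u^{-1}(N)$. The set of these elements is denoted $W^0$.
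\end{definition}

This is the convention of~\cite{BB}. In~\cite{LLMS,LS} the inverse permutations are used.

\subsection{The affine $0$-Bruhat graph.}
For $0<b-a\le k$, define a linear operator on $\ZZ W$, written on the right, by
\begin{equation}\label{eq:t}
u\,\tb{ab}=
\begin{cases}
u\,t_{a,b}&\text{if } u(a)\le0<u(b)\text{ and }\ell(u\,t_{a,b})=\ell(u)+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}
In the \emph{affine $0$-Bruhat graph} on $W$, each pair $(a,b)$ with $u\tb{ab}\ne0$ contributes an edge from $u$ to $u\tb{ab}$, labeled $b$. The paths from $u$ to $v$ are the \emph{maximal chains} of $[u,v]$.
\end{definition}

\section{Embedding Schubert vs.\ Schur in Dual $k$-Schur}\label{sc:embed}

\subsection{A copy of the $r$-Bruhat order.}
Let $1\le r\le k$. Call a sequence of integers $f=(f_1,\dots,f_N)$ \emph{admissible} if its terms are distinct modulo $N$ and
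\[
f_1<\cdots<f_r\le0<f_{r+1}<\cdots<f_N.
\]
Given such a sequence and $z\in\Sym_N$, put
\begin{equation}\label{eq:phi}
s=\frac1N\sum_{i=1}^N(i-f_i),\qquad\varphi(z)\big(z(i)-s+mN\big)=f_i+mN
\end{equation}
for $1\le i\le N$ and $m\in\ZZ$. The $f_i$ run through all residues modulo $N$, so $s$ is an integer and $\varphi(z)$ is a bijection of $\ZZ$. By the choice of $s$ we have $\sum_i\big(f_i-(z(i)-s)\big)=0$, so $\varphi(z)\in W$. The map $\varphi$ is injective, and we extend it linearly to $\ZZ\Sym_N$.

\begin{lemma}\label{lem:intertwine}
Let $f$ be admissible. For all $z\in\Sym_N$ and $1\le a<b\le N$,
\[
\varphi(\uu{ab}\,z)=\varphi(z)\,\tb{a-s,b-s}.
\]
\end{lemma}

\begin{proof}
The entry of $\varphi(z)$ in position $p-s$ is $f_{z^{-1}(p)}$ for $1\le p\le N$. Hence
\begin{gather}
\varphi\big((a,b)z\big)=\varphi(z)\,t_{a-s,b-s},\label{eq:swap}\\
z^{-1}(a)\le r<z^{-1}(b)\iff\varphi(z)(a-s)\le0<\varphi(z)(b-s).\notag
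\end{gather}
Comparing \eqref{eq:u} with \eqref{eq:t}, it remains to show that $\ell(\varphi(z))-\ell(z)$ does not depend on $z$. Replace $z$ by $(p,p+1)z$, where $1\le p<N$. Then $\ell(z)$ goes up by one if $z^{-1}(p)<z^{-1}(p+1)$, and down by one otherwise. Since $f$ is increasing, \eqref{eq:swap} and \eqref{eq:afflength} show that $\ell(\varphi(z))$ does the same. This suffices, because the transpositions $(p,p+1)$ generate $\Sym_N$.
\end{proof}

\subsection{The embedding.}
We now take for $f$ the arithmetic progression
\begin{equation}\label{eq:f}
f_i=ki+1-rN=(N+1-i)+(i-r-1)N,
\end{equation}
for which \eqref{eq:phi} gives $s=rN-\binom N2$.

\begin{lemma}\label{lem:grass}
The sequence \eqref{eq:f} is admissible, and $\varphi(z)\in W^0$ for every $z\in\Sym_N$.
\end{lemma}

\begin{proof}
The sequence increases, $f_i\equiv1-i\pmod N$, and $f_r=1-r\le0<N-r=f_{r+1}$. By \eqref{eq:phi} and \eqref{eq:f}, the value $N+1-i$ occurs in $\varphi(z)$ in position $z(i)-s-(i-r-1)N$. This position decreases as $i$ increases, because $z(i+1)-z(i)<N$.
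\end{proof}

\begin{example}\label{ex:main}
Take $r=3$, $k=5$ and the interval $[142635,356124]_3$ of~\cite[Example~2.2]{BB}. Then $f=(-12,-7,-2,3,8,13)$ and $s=3$. The chain $\uu{23}\uu{12}\uu{45}\uu{26}$ becomes the path $\tb{-1,3}\,\tb{1,2}\,\tb{-2,-1}\,\tb{-1,0}$. The table shows $\varphi(z)$ in positions $-2,\dots,3$ for each $z$ in the chain.
\[
\begin{array}{c|rrrrrr}
z&-2&-1&0&1&2&3\\ \hline
142635&-12&-2&8&-7&13&3\\
146235&-12&3&8&-7&13&-2\\
156234&-12&3&8&13&-7&-2\\
256134&3&-12&8&13&-7&-2\\
356124&3&8&-12&13&-7&-2
\end{array}
\]
In $\varphi(142635)$ the values $1,\dots,6$ occupy positions $-10,-6,3,5,13,16$.
\end{example}

\begin{theorem}\label{thm:main}
Let $[x,y]_r$ be any non-empty interval in the $r$-Bruhat order, and let $k\ge r$ be such that $x,y\in\Sym_{k+1}$. Let $s$ and $\varphi$ be given by \eqref{eq:phi} and \eqref{eq:f}, and put $u=\varphi(x)$ and $v=\varphi(y)$. Then
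\[
\uu{a_nb_n}\cdots\uu{a_1b_1}\ \longmapsto\ \tb{a_1-s,b_1-s}\cdots\tb{a_n-s,b_n-s}
\]
is an injection from the maximal chains of $[x,y]_r$ to the maximal chains of $[u,v]$ in the affine $0$-Bruhat graph. In particular, each image is non-zero on $u$. All vertices of these paths lie in $W^0$.
\end{theorem}

\begin{proof}
Each chain lies in $\Sym_{k+1}$. Lemma~\ref{lem:intertwine} gives
\[
u\,\tb{a_1-s,b_1-s}\cdots\tb{a_j-s,b_j-s}=\varphi(\uu{a_jb_j}\cdots\uu{a_1b_1}\,x)\qquad(0\le j\le n).
\]
The right-hand side belongs to $W^0$ by Lemma~\ref{lem:grass}, and it equals $v$ when $j=n$. Distinct words have distinct shifts.
\end{proof}

The condition $k\ge r$ is automatic when $x\ne y$, since a cover moves an entry in a position greater than $r$. So the values of $k$ allowed here are those allowed in~\cite{BB}.

\subsection{The permutation of Benedetti and Bergeron.}
The embedding is now proved. Since \cite[Theorem~5.4]{BB} is stated for a specific pair $(u,s)$, we check that Lemma~\ref{lem:intertwine} covers that pair too, again for an arbitrary interval.

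Their pair is defined as follows. Cut $1,\dots,N$ into segments after $r$ and after each $i$ with $x(i)>x(i+1)$. Number the segments from left to right by consecutive integers, so that the one starting at $r+1$ has number $0$, and let $c_i$ be the number of the segment containing $i$. List $1,\dots,N$ by taking the segments from right to left, each in increasing order, and let $\sigma_i$ be the place of $i$ in this list. Define $u'$ by $u'(x(i)-c_iN)=\sigma_i$ and $u'(p+N)=u'(p)+N$. Then $u(p)=u'(p+s)$, where $s$ is the integer for which $u\in W$.

\begin{theorem}
The conclusions of Theorem~\ref{thm:main} also hold for this $u$ and $s$, with $v=\varphi(y)$ and $\varphi$ defined by the sequence $f_i=\sigma_i+c_iN$.
\end{theorem}

\begin{proof}
The $\sigma_i$ are a permutation of $1,\dots,N$ and increase on each segment. So the $f_i$ are distinct modulo $N$ and increasing, and $f_i\le0$ exactly when $c_i<0$, that is, when $i\le r$. Thus $f$ is admissible. We have $u(x(i)-s)=u'(x(i))=f_i$, so the condition $u\in W$ forces $s$ to be as in \eqref{eq:phi}, and $u=\varphi(x)$. Lemma~\ref{lem:intertwine} now gives the injection of chains as before.

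It remains to see that the vertices lie in $W^0$. The value $\sigma_i$ occurs in $\varphi(z)$ in position $z(i)-s-c_iN$. If $z$ increases on each segment, these positions increase with $\sigma_i$, and so $\varphi(z)\in W^0$. The permutation $x$ increases on each segment. Suppose that $z$ does, and that $z'=\uu{ab}z\ne0$. Let $i,i+1$ lie in one segment and put $\tau=(i,i+1)$. Since $i\ne r$, the first $r$ entries of $z\tau$ still include $a$ and not $b$. By \eqref{eq:finlength},
\[
\ell(z'\tau)>\ell(z\tau)=\ell(z)+1=\ell(z'),
\]
so $z'(i)<z'(i+1)$. Hence every element of $[x,y]_r$ increases on each segment.
\end{proof}

For the interval of Example~\ref{ex:main} this gives $f=(-7,-6,-2,3,7,8)$ and $s=3$. The entries of $u$ in positions $-2,\dots,3$ are then $-7,-2,7,-6,8,3$, in agreement with~\cite[Example~5.3]{BB}.

We close with the consequence for generating functions noted in~\cite{BB}. Let $K_{[x,y]_r}$ and $K_{[u,v]}$ be the sums, over maximal chains, of the fundamental quasisymmetric functions indexed by the descent sets of the label sequences. Their Schur coefficients are the structure constants of the two problems; see~\cite{BS2} and~\cite[Theorem~4.5]{BB}. Subtracting $s$ from every label preserves descents. So for either choice of $f$, the difference $K_{[u,v]}-K_{[x,y]_r}$ is a nonnegative combination of fundamental quasisymmetric functions.

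\end{document}
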